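# The Szabó–Zumstein–Zürcher conjecture is false, but holds for 2-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_q(H)$ be the smallest minimum degree of a minimal $q$-Ramsey graph for $H$. Szabó, Zumstein and Zürcher conjectured that $s_2(H)=2\delta(H)-1$ for every bipartite graph $H$ without isolated vertices. We disprove this: for each $d\ge1$, the parameter $s_2$ is unbounded on bipartite graphs of minimum degree $d$. In the other direction, we prove that $s_q(H)=q(\delta(H)-1)+1$ for every 2-connected bipartite graph $H$ and every $q\ge2$. The latter proof extends the colour-focusing method of Fox, Grinshpun, Liebenau, Person and Szabó.

## 1. Introduction

All colourings are edge-colourings. A colouring is *$H$-free* if it has no monochromatic copy of $H$. We write $G\to_q H$ if $G$ has no $H$-free $q$-colouring. Let $s_q(H)$ be the least minimum degree of a graph that is subgraph-minimal with this property. Burr, Erdős and Lovász [4] introduced this parameter for $q=2$.

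If $H$ has no isolated vertices, an observation of Fox and Lin [9] gives
$$s_q(H)\ge q(\delta(H)-1)+1. \tag{1}$$
Indeed, the edges at a vertex of smaller degree can be coloured so that each colour appears fewer than $\delta(H)$ times. The graph $H$ is *$q$-Ramsey simple* if equality holds in (1).

**Conjecture** (Szabó, Zumstein and Zürcher [14], 2010). *Every bipartite graph without isolated vertices is 2-Ramsey simple.*

### Previous results

Fox and Lin [9] proved equality for complete bipartite graphs. Szabó, Zumstein and Zürcher proved it for several classes, including forests, biregular bipartite graphs and connected balanced bipartite graphs.

Fox, Grinshpun, Liebenau, Person and Szabó proved the conjecture for all 3-connected bipartite graphs (see [11, 12]). They also showed that a 3-connected graph $H$ is 2-Ramsey simple if the neighbourhood of some minimum-degree vertex lies in an independent set of size $2\delta(H)-1$. They extended the conjecture to triangle-free graphs without isolated vertices (see [12]). Grinshpun, Raina and Sengupta [12] confirmed this for regular 3-connected triangle-free graphs satisfying one further condition.

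For every $q$, simplicity is known for cycles of length at least four [3] and for a class of pseudorandom 3-connected triangle-free graphs [2]. Both papers restate the conjecture as open.

### New results

**Theorem 1.** *For all integers $k>d\ge1$ there is a bipartite graph $H$ with $\delta(H)=d$ such that $s_q(H)\ge k$ for every $q\ge2$.*

Taking $k\ge 2d$ disproves the conjecture, and its triangle-free extension as stated in [12], for every value of the minimum degree. Our examples are disconnected, which both statements allow. The next theorem shows that no bipartite counterexample is 2-connected.

**Theorem 2.** *Let $q\ge2$. A 2-connected graph $H$ is $q$-Ramsey simple if*

*(a) $H$ is bipartite, or*

*(b) $H$ is triangle-free and the neighbourhood of some minimum-degree vertex lies in an independent set of size $q(\delta(H)-1)+1$.*

*In particular, every 2-connected graph of girth at least six is 2-Ramsey simple.*

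We do not decide the case of connected bipartite graphs with a cut vertex, nor the version of the conjecture for connected triangle-free graphs in [11].

The results for 3-connected graphs rest on the signal senders of [4, 5], which force prescribed colour patterns. We give a substitute for 2-connected triangle-free graphs. Call a colouring *separated* if every monochromatic path joining the ends of an edge has the colour of that edge. For two colours, this is the NAC condition of rigidity theory [10].

**Theorem 3.** *Let $H$ be 2-connected and triangle-free, let $q\ge2$, and let $\Lambda$ be a graph with a separated $H$-free $q$-colouring. There is a graph $G$ with $G\not\to_q H$ such that every $H$-free $q$-colouring of $G$ contains a copy of the coloured graph $\Lambda$, up to a permutation of the colours.*

Clemens, Liebenau and Reding [6] showed that non-isomorphic 3-connected graphs are never Ramsey-equivalent. Our proof of Theorem 3 also gives the following.

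**Corollary 4.** *For every $q\ge 2$, two non-isomorphic 2-connected triangle-free graphs have different classes of $q$-Ramsey graphs.*

### Method

In [8], Fox, Grinshpun, Liebenau, Person and Szabó force a clique to be monochromatic without signal senders. They surround it with Ramsey gadgets that are built on high-girth hypergraphs and are too simple to contain the target. They then *focus* on a part of each gadget where the colour pattern is constant, so that one wrongly coloured edge completes a monochromatic target.

Section 3 carries out this scheme for all 2-connected triangle-free targets, using the girth Ramsey theorem of Reiher and Rödl [13]. Section 4 constructs the pattern to be forced.

Section 2 uses two ingredients of [8] to find a colouring instead of forcing one. First, a monochromatic copy of $H$ minus a low-degree vertex is almost isolated in its colour. Second, a graph without short cycles can have edges throughout every linear-sized part of its vertex set.

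## 2. The counterexamples

We need a standard fact.

**Lemma 5.** *For every positive integer $C$ and all sufficiently large $m$, there is a $C_4$-free graph on $Cm$ vertices with an edge between any two disjoint sets of $m$ vertices.*

*Proof.* Take a random graph on $2Cm$ vertices with edge probability $4C/m$. The probability that some two disjoint $m$-sets have no edge between them is at most $4^{2Cm}e^{-4Cm}=o(1)$. The expected number of 4-cycles is at most $(8C^2)^4$. So some outcome has all the required edges and at most $Cm$ four-cycles. Delete $Cm$ vertices, including one from each four-cycle. ∎

**Proof of Theorem 1.** Put $t=4kd$. Choose $m\ge k$ so large that Lemma 5 holds with $C=36k$ and $K_{m,m}\to_2K_{t,t}$.

Let $H^-$ be the disjoint union of $8m+1$ *small* components $K_{k,k}$ and one *large* component $K_{2m,2m}$. Obtain $H$ by adding a vertex $u$ adjacent to one vertex in each of $d$ different small components. Then $H$ is bipartite, $u$ has degree $d$, and every other vertex has degree at least $k$. The component $J$ of $H$ containing $u$ has $2kd+1$ vertices.

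Suppose that $G$ is a minimal $q$-Ramsey graph for $H$ with a vertex $w$ of degree less than $k$. Fix an $H$-free $q$-colouring of $G-w$.

Let $i\in\{1,2\}$. Giving all edges at $w$ colour $i$ creates a copy of $H$ in colour $i$, in which $w$ must play the role of $u$. Hence $G-w$ contains a copy of $H^-$ in colour $i$. Let $U_i$ be the set of vertices in its small components, and $W_i$ the set of vertices in its large component.

*Claim. The graph $G-w-W_i$ has no $K_{t,t}$ of colour $i$ with one side disjoint from $U_i$.*

Suppose that $X,Y$ are the sides of such a copy, with $X\cap U_i=\emptyset$. A vertex of $X$ sends edges of colour $i$ to at most $d-1$ of the small components, since otherwise it would extend $H^-$ to $H$. Thus $|Y\cap U_i|<2kd$. The complete bipartite graph between $X$ and $Y\setminus U_i$ therefore contains a copy of $J$. This copy avoids $U_i\cup W_i$, so together with part of $H^-$ it forms a copy of $H$ in colour $i$. This contradiction proves the claim.

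Put $U=U_1\cup U_2$ and $W=W_1\cup W_2$. Then $|U|\le36km$ and $|W|\le8m$. Let $G'$ consist of the edges of $G-w$ with colour 1 or 2. By the claim and the choice of $m$,
$$G'-W\text{ has no }K_{m,m}\text{ with one side disjoint from }U. \tag{2}$$

By Lemma 5, there is a $C_4$-free graph $\Gamma$ on $U$ with an edge between any two disjoint $m$-sets. Recolour $G'$ as follows. An edge gets colour 1 if it meets $W$ or belongs to $\Gamma$, and colour 2 otherwise. Give all edges at $w$ colour 2. Leave the remaining colour classes unchanged, so that they still contain no $H$.

Every 4-cycle of colour 1 meets $W$. Thus colour 1 has at most $8m$ disjoint copies of $K_{k,k}$, and contains no $H$.

Suppose that colour 2 contains $K_{2m,2m}$. This copy avoids $w$, whose degree is too small, and hence also avoids $W$. If both sides had at least $m$ vertices in $U$, one of its edges would belong to $\Gamma$ and have colour 1. So one side has at least $m$ vertices outside $U$, contradicting (2).

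We have found an $H$-free $q$-colouring of $G$, a contradiction. ∎

## 3. Forcing a pattern by colour focusing

A *sum* of two graphs is their union, provided that they share at most one vertex, or share exactly two vertices and these are adjacent in both. Let $\mathcal C_k$ be the smallest class that contains all triangle-free graphs on at most $k$ vertices and is closed under sums and subgraphs. Thus $\mathcal C_3$ is the class of forests.

Fix $H,q,\Lambda$ as in Theorem 3. We may assume that $\Lambda$ has an edge. Let $k=k(H)\ge4$ be least with $H\in\mathcal C_k$, and put $\mathcal D=\mathcal C_{k-1}$. The class $\mathcal D$ contains all forests but does not contain $H$.

Fix any $H^*\in\mathcal C_k$ containing $H$, and put $n=v(H^*)$. We prove the following statement, whose case $H^*=H$ is Theorem 3.

**Theorem 3′.** *There is a graph $G$ with $G\not\to_qH$ such that every $H^*$-free $q$-colouring of $G$ contains $\Lambda$, up to a permutation of the colours.*

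### 3.1. Safe scaffolds

We build $G$ together with an $H$-free colouring. To distinguish this colouring from an arbitrary one, we call its colours *labels*. A subgraph is *pure* if all its edges have the same label. A path is *short* if it has at most $n$ vertices.

A *scaffold* is a graph with edge labels in $[q]$, decomposed into *cells*, any two of which share at most one vertex. Each cell is declared to be one of the following:

- an *atom*: a copy of $\Lambda$, with a fixed isomorphism to $\Lambda$, labelled by the colours of $\Lambda$;
- a *loose edge*: a single labelled edge.

A scaffold is *safe* if it satisfies three conditions.

**(S1)** Every short pure path joining two vertices of an atom is contained in that atom.

**(S2)** Every short pure path joining the ends of a loose edge has the label of that edge.

**(S3)** Every pure subgraph on at most $n$ vertices that consists of loose edges belongs to $\mathcal D$.

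**Lemma 6.** *The labels of a safe scaffold form an $H$-free colouring.*

*Proof.* By (S3), a pure copy of $H$ contains an edge $e$ of some atom. Since $H$ is 2-connected, each of its other edges lies on a cycle of $H$ with $e$. By (S1), the whole copy lies in that atom. But the colouring of $\Lambda$ is $H$-free. ∎

**Lemma 7.** *Let $P_1,P_2$ be safe scaffolds. Suppose that $I=V(P_1)\cap V(P_2)$ has at most one vertex or is the vertex set of a common cell. Then $P_1\cup P_2$ is a safe scaffold.*

*Proof.* Distinct cells still share at most one vertex, so the union is a scaffold.

Let $Q$ be a short pure path that has both ends in $P_1$ but is not contained in $P_1$. It has a subpath $Q'\subseteq P_2$ that joins two vertices of $I$ and uses no edge of $P_1$. By (S1) and (S2) in $P_2$, the common cell is a loose edge $e$ with the label of $Q$. Replacing $Q'$ by $e$ gives a short pure path in $P_1$ that has the same ends and label as $Q$ and contains a loose edge. It follows that (S1) and (S2) hold in the union for the cells of $P_1$. The same argument applies to $P_2$.

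Let $J$ be a subgraph as in (S3), and put $J_i=J\cap P_i$. Suppose that some $J_i$ contains a path between two vertices of $I$. Then the common cell is again a loose edge $e$ with the label of $J$, and $J+e$ is a sum of $J_1+e$ and $J_2+e$, both in $\mathcal D$. Otherwise, each component of $J_1$ or $J_2$ has at most one vertex in $I$, so $J$ is obtained from these components by sums. In both cases $J\in\mathcal D$. ∎

### 3.2. Testing one edge of the pattern

**Lemma 8.** *The graph $H^*$ is the edge-disjoint union of a spanning forest $\Phi$ and a graph $R\in\mathcal D$ such that the two-colouring $(\Phi,R)$ is separated.*

*Proof.* Call an edge partition $(\Phi,R)$ of a graph *good* if $\Phi$ has no cycle of length at most $n$, and treating the two parts as loose edges with labels 1 and 2 gives a safe scaffold. We show that every $J\in\mathcal C_k$ has a good partition in which any one prescribed edge lies in a prescribed part. We use induction along the definition of $\mathcal C_k$.

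Let $J$ be triangle-free with at most $k$ vertices. Choose a vertex $z$, and let $\Phi$ consist of the edges at $z$. Then $R\in\mathcal D$. Every cycle through $z$ has two edges in $\Phi$ and at least two in $R$, so the partition is separated and good. We place the prescribed edge by choosing $z$ on it or off it. If $J=K_2$, both partitions are good.

Good partitions restrict to subgraphs. For a sum, first partition a summand containing the prescribed edge. Then partition the other so that they agree on the common edge $e$, if there is one. The result is safe by Lemma 7. A cycle of length at most $n$ in $\Phi$ would consist of two paths joining the ends of $e$, one in each summand and neither equal to $e$. Then (S2) gives $e\in\Phi$, producing a shorter such cycle in one summand, which is impossible.

Since $v(H^*)=n$, a good partition of $H^*$ has the required properties. ∎

Fix this partition. Both parts have an edge, because $H^*\notin\mathcal D$.

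Erdős and Hajnal [7] proved that for each $r\ge2$ there are $r$-uniform hypergraphs of arbitrarily large girth and chromatic number. Take $r=v(\Lambda)$ and pass to a subhypergraph of minimum degree at least $rn$. This gives an $r$-uniform hypergraph $\mathcal A$ of girth greater than $2n$ with $e(\mathcal A)\ge n\,v(\mathcal A)>0$.

For an edge $f$ of $\Lambda$, call the corresponding edge of an atom its *$f$-edge*.

**Lemma 9.** *Let $f$ be an edge of $\Lambda$, and let $j\in[q]$ differ from its colour. Take $n$ disjoint copies of $\mathcal A$ and place an atom on every hyperedge, in any way. One can add loose edges of label $j$ so that the result is a safe scaffold containing a copy of $H^*$ made of $f$-edges and loose edges.*

*Proof.* In each copy of $\mathcal A$, the $f$-edges form a graph with at least $n\,v(\mathcal A)$ edges. This graph has a subgraph of minimum degree at least $n$, so it contains every tree on at most $n$ vertices. Embed the components of $\Phi$ in different copies of $\mathcal A$, using $f$-edges. Add the edges of $R$ as loose edges of label $j$.

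Since $(\Phi,R)$ is separated, each loose edge joins different copies of $\mathcal A$. We therefore have a scaffold. It satisfies (S2), since any path between different copies uses a loose edge. It satisfies (S3), since $R\in\mathcal D$.

For (S1), let $X$ be the graph in which two vertices are adjacent when they lie in a common atom. We use the following consequence of the girth condition.

(∗) *Two short paths in $X$ with the same ends pass through the same sequence of atoms, entering and leaving each at the same vertices.*

Indeed, merging consecutive edges in one atom turns a short path into a non-backtracking walk of length less than $2n$ in the vertex–atom incidence graph. That graph has no cycle of length at most $4n$, so the two walks coincide.

Let $Q$ be a short pure path joining distinct vertices $a,a'$ of an atom $A$. If $Q$ has no loose edge, compare it with the edge $aa'$ of $X$. By (∗), $Q$ lies in $A$.

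Suppose instead that $Q$ has a loose edge, and hence label $j$. Since $\Lambda$ is separated,

(∗∗) *no atom contains a path of label $j$ joining the ends of its $f$-edge.*

Two distinct vertices of $H^*$ in the same copy of $\mathcal A$ are joined by a path in $\Phi$, whose edges are the $f$-edges of distinct atoms. By (∗) and (∗∗), no short path of atom edges with label $j$ joins them. Hence the loose edges of $Q$ are consecutive. They form a path in $R$ whose ends $v,v'$ lie in the copy of $\mathcal A$ containing $A$.

As $(\Phi,R)$ is separated, $vv'\notin\Phi$. So the $v$–$v'$ path in $\Phi$ has at least two edges, and uses an atom $A'\ne A$. The two remaining segments of $Q$, which may be trivial, form together with $aa'$ a short $v$–$v'$ path in $X$. By (∗), this path crosses $A'$ between the ends of its $f$-edge. It does so using edges of $Q$, contradicting (∗∗). ∎

### 3.3. Focusing

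A hypergraph is *linear* if any two hyperedges share at most one vertex.

**Girth Ramsey theorem** (Reiher and Rödl [13, Theorem 1.7]). *For every linear uniform hypergraph $\mathcal F$ and all $c,\ell\in\mathbb N$, there are a linear hypergraph $\mathcal G$ and a set $\mathscr S$ of induced copies of $\mathcal F$ in $\mathcal G$ with the following properties.*

1. *Every $c$-colouring of the hyperedges of $\mathcal G$ makes some member of $\mathscr S$ monochromatic.*
2. *Every set of at most $\ell$ members is contained in a set $\{\mathcal F_1,\dots,\mathcal F_h\}\subseteq\mathscr S$ such that each intersection $V(\mathcal F_j)\cap\bigcup_{i<j}V(\mathcal F_i)$ has at most one vertex, or is a hyperedge of both $\mathcal F_j$ and an earlier $\mathcal F_i$.*

We always take $\ell=n^2$.

**Lemma 10.** *Place a cell on each hyperedge of $\mathcal G$. Suppose that each member of $\mathscr S$, with its cells, is extended to a safe scaffold, any new vertices being private to that member. Then the union of these scaffolds is a safe scaffold.*

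*Proof.* A violation of the definition of a safe scaffold involves at most $n^2$ cells. These lie in the union of the scaffolds extending some $\mathcal F_1,\dots,\mathcal F_h$ as in property 2. That union is a safe scaffold by repeated use of Lemma 7. ∎

**Proof of Theorem 3′.** Call $(f,j)$ a *test* if $f\in E(\Lambda)$ and $j\in[q]$ differs from the colour of $f$. Let $\mathcal F$ be a disjoint union of copies of $\mathcal A$, with $n$ copies reserved for each test.

Apply the girth Ramsey theorem to $\mathcal F$ with $c=q^{e(\Lambda)}$, and place an atom arbitrarily on each hyperedge of $\mathcal G$. In each member of $\mathscr S$, apply Lemma 9 to every test, on the copies of $\mathcal A$ reserved for it. By Lemma 10 the union is safe.

For each pair $i<j$ in $[q]$, add a disjoint copy of $H^*$ made of loose edges, with label $i$ on $\Phi$ and label $j$ on $R$. Call the resulting safe scaffold $P_0$.

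For $j=1,\dots,q$, construct $P_j$ as follows. Apply the girth Ramsey theorem, with $c=q$, to the graph formed by the loose edges of label $j$ in $P_{j-1}$. Regard the edges of the resulting graph as loose edges of label $j$, and extend each distinguished copy to a copy of $P_{j-1}$. Their union $P_j$ is safe by Lemma 10. (A girth Ramsey theorem for edge-partitioned graphs also appears in [1].)

Let $G$ be the underlying graph of $P_q$. By Lemma 6, $G\not\to_qH$.

Now take an $H^*$-free $q$-colouring of $G$. Passing successively to copies of $P_{q-1},\dots,P_0$, we find a copy of $P_0$ in which, for every $j$, all loose edges of label $j$ have one colour $\pi(j)$. The copies of $H^*$ added for the pairs $i<j$ show that $\pi$ is injective. Hence it is a permutation of $[q]$.

Within this copy of $P_0$, assign to each atom its colour pattern in $[q]^{E(\Lambda)}$. In some member of the first system $\mathscr S$, all atoms have the same pattern $\gamma$.

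Let $f$ have colour $i$ in $\Lambda$. For each $j\ne i$, the test $(f,j)$ gives a copy of $H^*$ whose edges have colours $\gamma(f)$ and $\pi(j)$. Thus $\gamma(f)\ne\pi(j)$ for all $j\ne i$, so $\gamma(f)=\pi(i)$. Any atom of this member is the required copy of $\Lambda$. ∎

**Proof of Corollary 4.** Name the graphs $H,H'$ so that $k(H')\le k(H)$ and $H'$ contains no copy of $H$. If the two values of $k$ differ, the first condition implies the second. If they are equal, use the fact that non-isomorphic graphs cannot contain each other.

Apply Theorem 3′ with $H^*$ the disjoint union of $H$ and $H'$, and with $\Lambda$ a monochromatic $H'$. Every $q$-colouring of $G$ has a monochromatic $H^*$ or $H'$. So $G\to_qH'$, while $G\not\to_qH$. ∎

## 4. The pattern for bipartite graphs

Call a set $T\subseteq V(F)$ *$d$-completing* if adding a new vertex adjacent to any $d$ vertices of $T$ creates a copy of $H$.

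**Proposition 11.** *Let $H$ be a connected bipartite graph with a vertex $u$ of degree $d\ge1$. For every $t\ge d$, there is a graph $F$ that contains no $H$ and has an independent $d$-completing set of size $t$.*

A natural attempt, in the spirit of [2, 12], attaches a copy of $H-u$ to every $d$-subset of $T$. In general this creates copies of $H$. We first exclude copies that respect the bipartition, and then those that reverse it.

A *sided graph* is a bipartite graph with specified left and right classes. *Sided* copies and embeddings preserve these classes.

Let $L$ be a sided graph with a right vertex $u$. For $\Sigma\subseteq N(u)$, let $D_\Sigma$ be the union of the vertex sets of those components of $L-u-N(u)$ whose set of neighbours in $N(u)$ is exactly $\Sigma$.

**Lemma 12 (cancellation).** *Fix $\Sigma\subseteq N(u)$ and put $D=D_\Sigma$. Let $F'$ be a sided graph containing a sided copy of $L[D\cup\Sigma]$ on $\tilde D\cup\tilde\Sigma$. Suppose that this copy includes all edges of $F'$ meeting $\tilde D$.*

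*If there is a sided embedding $\phi:L\to F'$ with $\phi(u)\in\tilde D$, then there is a sided embedding*
$$L-\bigcup_{\Sigma'\subseteq\Sigma}D_{\Sigma'}\ \longrightarrow\ F'-\tilde D$$
*that maps $\Sigma$ onto $\tilde\Sigma$.*

*Proof.* Identify $\tilde D\cup\tilde\Sigma$ with $M=D\cup\Sigma$, keeping $L$ and $F'$ otherwise disjoint. Since $\Sigma$ consists of left vertices, $F'[M]=L[M]$. We can iterate $\phi$ as long as the images remain in $M$.

For $v\in V(L)$, let $\tau(v)$ be the least $i\ge1$ with $\phi^i(v)\notin M$. Let $C$ be the set of vertices for which there is no such $i$. As $\phi$ is injective and maps $C$ into itself, it permutes $C$. In particular, $C\subseteq M$.

Thus $\ell=\tau(u)$ is finite, and $\ell\ge2$. The set
$$O=\{u,\phi(u),\dots,\phi^{\ell-1}(u)\}$$
consists of right vertices, so it is independent.

*Step 1: $\Sigma\subseteq C$.* Define $\sigma:V(L)\to V(L)$ by
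$$\sigma(v)=\begin{cases}\phi(v)&\text{if }\phi(v)\in M,\\ u&\text{otherwise.}\end{cases}$$
Every edge of $F'$ leaving $M$ has an end in $\Sigma\subseteq N(u)$. Therefore $\sigma$ maps adjacent vertices to adjacent or equal vertices. The same is true of its iterate $\rho=\sigma^{v(L)!}$. Moreover, $\rho$ fixes $C\cup O$ pointwise and maps all other vertices into $O$.

Put $U=\rho^{-1}(u)$. Suppose that $x\notin U$ has a neighbour in $U$. Then $\rho(x)$ is adjacent to $u$, so $\rho(x)\notin O$. Hence $x\in C$ and $x=\rho(x)\in N(u)\cap M=\Sigma$. We have shown that
$$\text{every vertex outside }U\text{ with a neighbour in }U\text{ lies in }C\cap\Sigma. \tag{3}$$

Let $D'$ be the component of $L[D]$ containing $\phi(u)$. It avoids $\Sigma$, and $\phi(u)\notin U$. By (3) and connectedness, $D'$ is disjoint from $U$ and has no neighbour in $U$.

Every vertex of $\Sigma$ has a neighbour in $D'$, so it lies outside $U$. It is also adjacent to $u\in U$. By (3) it lies in $C$.

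*Step 2: the embedding.* Let $W$ be the vertex set of the component of $L-M$ containing $u$. The graph we must embed is $L[W\cup\Sigma]$.

For $v\in W$ and $0<i<\tau(v)$, Step 1 gives $\phi^i(v)\in M\setminus C\subseteq D$. If adjacent vertices $v,v'\in W$ had $\tau(v)<\tau(v')$, then $\phi^{\tau(v)}$ would map $vv'$ to an edge between $V(F')\setminus M$ and $D$. There is no such edge. Hence $\tau$ equals $\ell$ throughout $W$.

It follows that $\phi^\ell$ is a sided embedding of $L[W\cup\Sigma]$ that maps $W$ outside $M$. It maps $\Sigma\subseteq C$ to vertices of $M$ adjacent to $\phi^\ell(u)\notin M$. These vertices lie in $\Sigma$, so $\phi^\ell(\Sigma)=\Sigma$. ∎

Let $T$ be a set of $t\ge\deg u$ left vertices, and order both $T$ and $N(u)$. Construct a sided graph $F_0$ as follows. For each $\Sigma\subseteq N(u)$ and each $S\subseteq T$ with $|S|=|\Sigma|$, add exactly one sided copy of $L[D_\Sigma\cup\Sigma]$. In this copy, $\Sigma$ is identified with $S$ in increasing order, and $D_\Sigma$ is replaced by a set $D_{\Sigma,S}$ of new vertices. The case $\Sigma=S=\emptyset$ is included.

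For every $S\subseteq T$ of size $\deg u$, the graph $F_0$ contains a sided copy of $L-u$ in which $N(u)$ is mapped onto $S$.

**Lemma 13.** *There is no sided embedding of $L$ into $F_0$.*

*Proof.* Suppose that $\phi_0$ is one. We construct an infinite sequence of distinct pairs $(\Sigma_i,S_i)$ with $S_1\subseteq S_2\subseteq\cdots$, together with sided embeddings
$$\phi_i:\ L-\bigcup_{j\le i}\ \bigcup_{\Sigma\subseteq\Sigma_j}D_\Sigma\ \longrightarrow\ F_0-\bigcup_{j\le i}D_{\Sigma_j,S_j}$$
such that $\phi_i(\Sigma_i)=S_i$. This is impossible, since there are only finitely many pairs.

Given $\phi_i$, the right vertex $\phi_i(u)$ lies in some $D_{\Sigma,S}$, and the pair $(\Sigma,S)$ has not yet been used. If $i\ge1$, then $\phi_i(u)$ is adjacent to all of $S_i$, so $S_i\subseteq S$.

Suppose that $\Sigma\subseteq\Sigma_j$ for some $j\le i$. Then $|S|\le|S_j|$ and $S_j\subseteq S$. This forces $(\Sigma,S)=(\Sigma_j,S_j)$, a contradiction.

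So $D_\Sigma$ is still present in the domain of $\phi_i$. Put $(\Sigma_{i+1},S_{i+1})=(\Sigma,S)$ and apply Lemma 12 to obtain $\phi_{i+1}$. ∎

**Proof of Proposition 11.** Let $A$ and $B$ be the left and right classes of $H$, with $u\in B$. The degrees in $A$ sum to more than those in $B\setminus\{u\}$. Hence there is $\theta\ge1$ such that the set
$$Z=\{b\in B\setminus\{u\}:\deg b\ge\theta\}$$
satisfies
$$|\{a\in A:\deg a\ge\theta\}|>|Z|. \tag{4}$$

Construct $F_0$ for $L=H-Z$. Obtain $F$ by adding $Z$ to the right class and joining it to all left vertices. Then $T$ is independent and $d$-completing. Every right vertex of $F$ outside $Z$ has the same degree as its original in $H$, and this is less than $\theta$.

Suppose that $H$ embeds in $F$. As $H$ is connected, $A$ is mapped entirely to one class. By (4), it must be the left class. The embedding is therefore sided, and the degree bound forces it to map $Z$ onto $Z$. It restricts to a sided embedding of $L$ into $F_0$, contradicting Lemma 13. ∎

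## 5. Proof of Theorem 2

Put $d=\delta(H)$ and $t=q(d-1)+1$. We first find a graph $F$ that contains no $H$ and has an independent $d$-completing set $T$ of size $t$.

In case (a), use Proposition 11.

In case (b), let $u$ have degree $d$, and let $I\supseteq N(u)$ be independent of size $t$. Obtain $F$ from $K_{v(H)-1}$ by deleting the edges inside a $t$-set $T$. It has too few vertices to contain $H$. Every bijection from $V(H)\setminus\{u\}$ to $V(F)$ that maps $I$ onto $T$ embeds $H-u$, so $T$ is $d$-completing.

In either case, let $\Lambda$ consist of $q$ copies of $F$ that share $T$ and are otherwise disjoint. Give the $i$th copy colour $i$. This colouring is $H$-free. It is separated because every edge has an end outside $T$, and such a vertex meets edges of only one colour.

Take $G$ from Theorem 3. Form $G^+$ by adding, for each $t$-subset of $V(G)$, a new vertex adjacent to exactly that subset.

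Suppose that $G^+$ has an $H$-free $q$-colouring. Then $G$ contains a copy of $\Lambda$, up to a permutation of the colours. The new vertex attached to its set $T$ has $d$ edges of one colour. With the copy of $F$ in that colour, they give a monochromatic $H$, a contradiction. Hence $G^+\to_qH$.

Since $G\not\to_qH$, every minimal $q$-Ramsey subgraph of $G^+$ contains a new vertex. Therefore $s_q(H)\le t$, and (1) gives equality.

Finally, suppose that $H$ has girth at least six. Take a path $uxy$ with $\deg u=d$. The set $N(u)\cup N(y)$ is independent, and $N(u)\cap N(y)=\{x\}$. So it has at least $2d-1$ vertices, and (b) applies with $q=2$. ∎
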